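\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bs}{\backslash}
\newcommand{\sm}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}
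\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\title{A short proof of the Ginzburg--Soudry conjecture for $\mathrm{Sp}(4)\times\mathrm{GL}(2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{New Way method, non-unique model, Hecke series, Jacobi group}

\begin{document}

\begin{abstract}
We give a short proof of Yan's theorem that an integral of Ginzburg and Soudry represents the partial tensor product $L$-function of $\Sp_4\times\GL_2$. We show that the unramified kernel of the integral is a Fourier coefficient of the convolution of two copies of the classical generating function for the standard $L$-function of $\Sp_4$. The generalized doubling integral, on which the earlier proofs depend, is not used. One argument handles all the remaining places and makes their contribution entire.
\end{abstract}

\maketitle
\tableofcontents

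\section{Introduction}

A Rankin--Selberg integral usually owes its Euler product to the uniqueness of a model. Piatetski-Shapiro and Rallis \cite{PSR88} found that an integral can have an Euler product without such uniqueness. In their New Way method, one shows that the local kernel is a Fourier coefficient of a bi-invariant function on the group. That function acts on a spherical vector by a scalar, whichever functional is applied afterwards. They treated the standard $L$-function of a symplectic group in this way. Ginzburg and Soudry \cite{GS} later extracted from the generalized doubling construction of \cite{CFGK} a candidate for a New Way integral for $\Sp_4\times\GL_2$, which we now describe.

Let $F$ be a number field with adele ring $\A$, and let $\psi$ be a non-trivial character of $F\bs\A$. Let $\pi$ and $\tau$ be irreducible cuspidal automorphic representations of $\Sp_4(\A)$ and $\GL_2(\A)$, with $\tau$ unitary. For a diagonal matrix $T_0\in\GL_2(F)$ put $T=\sm{&1\\1&}T_0$, and let $\chi_T=(\cdot,\det T)$ be the associated quadratic character. Let $S$ consist of the places dividing $2$, $3$ or $\infty$, those at which $\pi$, $\tau$ or $\psi$ is ramified, and those at which $T_0\notin\GL_2(\OO_\nu)$.

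Let $\Delta=\Delta(\tau\otimes\chi_T,2)$ be the Speh representation of $\GL_4(\A)$. Let $f_s$ be a smooth holomorphic section of $\Ind_{P_8(\A)}^{\Sp_8(\A)}(\Delta|\det|^s)$, where $P_8$ is the Siegel parabolic subgroup, and let $E(\cdot,f_s)$ be its Eisenstein series. The normalization outside $S$ is $E^{*,S}=d^S(s)E$, where $d^S=\prod_{\nu\notin S}d_\nu$ and
\[
d_\nu(s)=L(s+\tfrac32,\tau_\nu\otimes\chi_T)\,L(2s+2,\chi_{\tau_\nu})\,L(2s+1,\tau_\nu\otimes\chi_T,\mathrm{Sym}^2).
\]
Here $\chi_\tau$ is the central character of $\tau$. Let $U\subset\Sp_8$ be the unipotent radical of the standard parabolic subgroup with Levi factor $\GL_2\times\Sp_4$, and let $\theta_\psi^\Phi$ be the theta series on $(U\rtimes\Sp_4)(\A)$ attached to $T$ and to $\Phi\in\mathcal S(\Mat_2(\A))$. For $\varphi\in V_\pi$, the integral is
\begin{equation}\label{eq-global}
\ZZ(\varphi,\theta_\psi^\Phi,E^{*,S}(\cdot,f_s))=\int\limits_{\Sp_4(F)\bs\Sp_4(\A)}\ \int\limits_{U(F)\bs U(\A)}\varphi(h)\,\theta_\psi^\Phi(vh)\,E^{*,S}(vh,f_s)\,dv\,dh .
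\end{equation}

\begin{conjecture}[{\cite[\S4.2]{GS}}]\label{conj}
The New Way method applies to \eqref{eq-global} and yields the Euler product $L^S(s+\frac12,\pi\times\tau)$.
\end{conjecture}

\subsection{Statement of main result}
Conjecture~\ref{conj} is the main theorem of Yan \cite[Theorem 1.2]{Yan}, and Jin and Yan \cite{JY} extended it to $\Sp_{2n}\times\GL_k$ with $n$ even. We reprove Yan's theorem in the following form. We call $\varphi$, $\Phi$ and $f_s$ \emph{unramified outside $S$} if, at every $\nu\notin S$, the vectors $\varphi$ and $f_s$ are spherical and $\Phi$ has the characteristic function of $\Mat_2(\OO_\nu)$ as its local factor.

\begin{theorem}\label{thm-main}
Let $\pi$ and $\tau$ be as above, and let $\varphi\in V_\pi$ be non-zero.
\begin{enumerate}[(i)]
\item If $\varphi$, $\Phi$ and $f_s$ are unramified outside $S$, then
\begin{equation}\label{eq-main}
\ZZ(\varphi,\theta_\psi^\Phi,E^{*,S}(\cdot,f_s))=L^S(s+\tfrac12,\pi\times\tau)\cdot\ZZ_S(\varphi,\Phi,f_s),
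\end{equation}
where $\ZZ_S$ is the integral \eqref{eq-ZS} over the places in $S$. It continues meromorphically to $\C$.
\item There is a $T$ such that $\varphi$ is unramified outside $S$ and the following holds. For every $s_0\in\C$ there are $\Phi=\prod_\nu\Phi_\nu$ and $f_s$, unramified outside $S$, for which $\ZZ_S(\varphi,\Phi,f_s)$ is entire and non-zero at $s_0$.
\end{enumerate}
\end{theorem}

\subsection{Method of proof}
The integral unfolds to the pairing of a Siegel Fourier coefficient $\varphi_T$ with a kernel $\KK$ on $\Sp_4(\A)$, and the difficulty is to understand $\KK$ at the unramified places. In \cite{Yan} the local integral is compared, through a long sequence of matrix computations, with the generalized doubling integral on $\Sp_{16}$. The value of that integral is then taken from \cite[Theorem 29]{CFGK}. The proof in \cite{JY} follows the same plan.

We use neither that integral nor its value. Let $\|g\|$ be the norm of the denominator of a $p$-adic matrix $g$. It is classical that $\|g\|^{-\beta}$ acts on a spherical representation of $\Sp_4$ by the standard $L$-factor, up to abelian factors. If $\tau_\nu$ is induced from $\chi_1\otimes\chi_2$, then $L(s,\pi_\nu\times\tau_\nu)$ is a product of two such $L$-factors. Theorem~\ref{thm-unram} says that the kernel splits in the same way: up to an explicit constant,
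\[
\KK_\nu\ \text{ is the $T$-th Fourier coefficient of }\ \|\cdot\|^{-\beta_2}*\|\cdot\|^{-\beta_1},\qquad\text{where } |\cdot|^{\beta_i}=\chi_i|\cdot|^{s+5/2}.
\]
To prove this, we write the spherical vector on $\Sp_8$ as an integral over $\Sp_4$ of a function whose restriction to the Jacobi group $U\rtimes\Sp_4$ is again a power of $\|\cdot\|$. A commutator argument then evaluates the integral over $U$. The rest of the proof is also shorter. One rank inequality removes all non-open orbits in the unfolding. At the places in $S$ we make the integrand compactly supported, so neither the Dixmier--Malliavin theorem nor any archimedean zeta integral is needed.

Several ingredients come from earlier work. Lemma~\ref{lem-fourier} is the identity underlying \cite{PSR88}. Our formula for the spherical vector is a local form of the pullback construction of Klingen Eisenstein series \cite{Garrett}, and comparing norm functions on nested groups is a device of Murase and Sugano \cite{MS}. The support argument in Lemma~\ref{lem-jacobi} is familiar from the Hecke theory of the Jacobi group \cite{Murase}, and is related to Ikeda's computation of Fourier--Jacobi coefficients \cite{Ikeda}. Convolutions of generating functions are used for general linear groups in \cite{BFG} and \cite{LP}, and \eqref{eq-shalika} is a case of \cite[Lemma 4.2]{LP}. Sections supported in the open cell are used as in \cite{GRS} and \cite{Yan}. We prove what we need of all of these. The results quoted without proof are collected in Subsections~\ref{ss-speh} and~\ref{ss-classical}, apart from standard facts on Eisenstein series, intertwining integrals and the Weil representation.

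\subsection{Structure of this paper}
Section~\ref{s-prelim} fixes notation. Section~\ref{s-unfold} unfolds the integral, Section~\ref{s-unram} identifies the unramified kernel, and Section~\ref{s-ram} treats the places in $S$. Theorem~\ref{thm-main} is deduced in Section~\ref{s-proof}.

\section{Preliminaries}\label{s-prelim}

\subsection{Groups}
Let $J_n$ be the antidiagonal permutation matrix, and put $x^*=J_n{}^txJ_n$ for $x\in\Mat_n$. Thus $(xy)^*=y^*x^*$ and $\tr x^*=\tr x$. Put $\Mat_2^0=\{z\in\Mat_2:z^*=z\}$; it contains $T$. We write $I=I_2$. The group $\Sp_{2n}$ is defined by the form $\sm{&J_n\\-J_n&}$ and acts on row vectors.

Let $H=\Sp_8$, let $N_8$ be the unipotent radical of $P_8$, and put $\hat g=\diag(g,(g^*)^{-1})\in H$ for $g\in\GL_4$. For $b\in\Mat_2$ put $u(b)=\sm{I&b\\&I}\in\GL_4$, with image $\hat u(b)$ in $H$. We embed $G=\Sp_4$ in $H$ by $h\mapsto\diag(I,h,I)$. The Siegel parabolic subgroup $MN$ of $G$ and the group $U$ have the coordinates
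\[
m(a)=\sm{a&\\&(a^*)^{-1}}\in M,\qquad n(b)=\sm{I&b\\&I}\in N,\qquad
v(x,y,z)=\sm{I&x&y&z\\&I&&y^*\\&&I&-x^*\\&&&I}\in U,
\]
where $b$ and $z-xy^*$ lie in $\Mat_2^0$. We have
\begin{equation}\label{eq-conj}
m(a)^{-1}v(x,y,z)m(a)=v(xa,y(a^*)^{-1},z).
\end{equation}
The Jacobi group $\JJ=U\rtimes G$ contains
\[
Z=\{v(0,0,z)\},\quad U^0=\{v(x,0,z)\},\quad R=\{v(0,y,0)n(b)\},\quad N_8=\{v(0,y,z)n(b)\},
\]
and $Z$ is central in $\JJ$. We write $\psi_T$ for both of the characters $n(z)\mapsto\psi(\tr Tz)$ of $N$ and $v(0,0,z)\mapsto\psi(\tr Tz)$ of $Z$. Finally, put
\[
\gamma=\sm{&I&&\\&&&-I\\I&&&\\&&I&}\in H(F).
\]
Then
\begin{equation}\label{eq-gamma}
\gamma\, v(0,y,0)\,\gamma^{-1}=\hat u(-y^*),\qquad \gamma\, m(a)\,\gamma^{-1}=\diag(a,I)^\wedge,\qquad \gamma N\gamma^{-1}\subset N_8 .
\end{equation}
We abbreviate $X(F)\bs X(\A)$ to $[X]$, and give it volume $1$ when $X$ is unipotent. At $\nu\notin S$ all groups of integral points have volume $1$, and $\one$ denotes the characteristic function of the integral matrices. Induction is normalized.

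\subsection{The Weil representation}
The group $\JJ(\A)$ acts on $\mathcal S(\Mat_2(\A))$ by the Weil representation $\omega$ attached to $\psi$ and $T$, for which
\begin{align}
\omega(v(x,y,z))\Phi(\xi)&=\psi\big(\tr T(z+xy^*+2\xi y^*)\big)\Phi(\xi+x),\label{eq-weil1}\\
\omega(m(a))\Phi(\xi)&=\chi_T(\det a)|\det a|\,\Phi(\xi a),\label{eq-weil2}\\
\omega(n(b))\Phi(\xi)&=\psi(\tr T\xi b\xi^*)\Phi(\xi).\label{eq-weil3}
\end{align}
(The last formula is printed differently in \cite[\S2.2]{Yan}. The version here is the one compatible with \eqref{eq-weil1}, and the two agree at $\xi=I$.) The theta series $\theta_\psi^\Phi(j)=\sum_{\xi\in\Mat_2(F)}\omega(j)\Phi(\xi)$ is a function of moderate growth on $[\JJ]$. For $\nu\notin S$ the vector $\Phi^0=\one$ is fixed by $\JJ(\OO_\nu)$.

\subsection{Fourier coefficients}\label{ss-speh}
For $\varphi\in V_\pi$, $B\in\Mat_2^0(F)$, $\phi\in\Delta$ and $c\in\Mat_2(F)$, put
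\[
\varphi_B(h)=\int_{[\Mat_2^0]}\varphi(n(b)h)\psi(\tr Bb)\,db,\qquad
\phi^c(g)=\int_{[\Mat_2]}\phi(u(b)g)\psi(-\tr cb)\,db .
\]
Define $f_s^c$ in the same way, using $\hat u(b)$, and write $f_{\WW,s}=f_s^{2T}$. For $\xi,\xi'\in\GL_2(F)$ we have
\begin{equation}\label{eq-translate}
\varphi_B(m(\xi)h)=\varphi_{\xi^*B\xi}(h),\qquad \phi^c(\diag(\xi,\xi')g)=\phi^{\xi'^{-1}c\xi}(g).
\end{equation}
Since $\varphi$ is cuspidal, it is bounded and $\varphi_0=0$. By Li's theorem \cite{Li}, if $\varphi\ne0$ then $\varphi_B\neq0$ for some invertible $B$.

The representation $\Delta$ is spanned by residues of Eisenstein series with cuspidal support on $\GL_2\times\GL_2$ \cite{Jacquet}. We use two basic facts about it; see \cite[Claim 9, Theorem 13 and (3.4)]{CFGK} and \cite{CFGoK}.
\begin{enumerate}
\item[($\Delta$1)] The functional $\phi\mapsto\phi^{2T}(1)$ is non-zero.
\item[($\Delta$2)] If $\nu\notin S$ and $\tau_\nu=\Ind(\chi_1\otimes\chi_2)$, then $\Delta_\nu$ is induced from the character $(\chi_1\chi_T\circ\det)\otimes(\chi_2\chi_T\circ\det)$ of $\GL_2\times\GL_2$. The functionals on $\Delta_\nu$ that transform under $u(b)$ by $\psi(2\tr Tb)$ form a line. It is spanned by the Jacquet integral, continued holomorphically in $\chi_1,\chi_2$.
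\end{enumerate}

\begin{lemma}\label{lem-rankone}
If $c$ has rank one, then $\phi^c=0$ for all $\phi\in\Delta$.
\end{lemma}

\begin{proof}
By \eqref{eq-translate} we may assume that the character is $\psi(u_{23})$. Expanding along the root groups $u_{12}$ and $u_{34}$ writes $\phi^c$ as a sum of coefficients along the full upper unipotent group, with characters $\psi(c_1u_{12}+u_{23}+c_3u_{34})$. If $c_1c_3\ne0$ the coefficient vanishes, because $\Delta_\nu$ is not generic by ($\Delta$2). Otherwise it factors through the constant term of type $(1,3)$ or $(3,1)$, which vanishes in view of the cuspidal support.
\end{proof}

\subsection{Three classical integrals}\label{ss-classical}
For a matrix $A$ over a local field, let $\|A\|$ be the largest absolute value of a minor of $A$ of any size, the empty minor being $1$. Equivalently, $\|A\|$ is the largest absolute value of a maximal minor of the matrix $(1\mid A)$. Over a $p$-adic field, $\|A\|=\prod_i\max(1,|d_i|)$, where the $d_i$ are the elementary divisors of $A$. In that case $\|A\|$ is submultiplicative and is unchanged by invertible integral row and column operations, and it depends only on $A$ modulo integral matrices. For symplectic $g$ we have $\|g^{-1}\|=\|g\|$.

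Fix $\nu\notin S$, with residue field of order $q$, and put $\zeta(\beta)=(1-q^{-\beta})^{-1}$. Write $\chi_{T,\nu}=|\cdot|^\kappa$, where $\kappa$ is purely imaginary and $q^\kappa=\pm1$. Exponents matter only modulo $2\kappa$. We use the formulas
\begin{align}
\zeta_2(\beta):=\int_{\GL_2(F_\nu)}\one(a)|\det a|^\beta\,da&=\zeta(\beta)\zeta(\beta-1)&&(\re\beta>1),\label{eq-zeta2}\\
\mathfrak b(\beta):=\int_{\Mat_2^0(F_\nu)}\|z\|^{-\beta}\psi(\pm\tr Tz)\,dz&=\frac{\zeta(\beta+\kappa-1)}{\zeta(\beta)\zeta(2\beta-2)}&&(\re\beta>3),\label{eq-siegel}\\
\int_{G(F_\nu)}\|g\|^{-\beta}\sigma(g)v_0\,dg&=\frac{L(\beta-2,\sigma)}{\zeta(\beta)\zeta(2\beta-2)\zeta(2\beta-4)}\,v_0&&(\re\beta>4).\label{eq-hecke}
\end{align}
All three converge absolutely in the stated ranges. The first counts sublattices of $\OO_\nu^2$. The second is the Siegel series of a unimodular binary form; see \cite{Kitaoka} and \cite[Theorem 13.6]{ShimuraE}. In the third, $v_0$ is a spherical vector in an irreducible unitary representation $\sigma$, and $L(\cdot,\sigma)$ is the standard $L$-factor of degree five. It is the classical summation of the Hecke series; see \cite{Boecherer}, \cite{PSR87} and \cite[Theorem 19.8]{ShimuraA}.

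\section{The global integral and the unfolding computation}\label{s-unfold}

The Eisenstein series of a smooth holomorphic section continues meromorphically (see \cite{Lapid}), and $\varphi$ is rapidly decreasing. So \eqref{eq-global} is a meromorphic function of $s$. Define the kernel
\begin{equation}\label{eq-kernel}
\KK(h)=\int_{U^0(\A)}\omega(vh)\Phi(I)\,f_{\WW,s}(\gamma vh)\,dv,\qquad h\in G(\A).
\end{equation}

\begin{theorem}\label{thm-unfold}
For $\re s\gg0$ the integral \eqref{eq-kernel} converges absolutely, and
\[
\ZZ(\varphi,\theta_\psi^\Phi,E(\cdot,f_s))=\int_{M(F)N(\A)\bs G(\A)}\ \sum_{m\in M(F)}\varphi_T(mh)\KK(mh)\,dh .
\]
\end{theorem}

\begin{proof}
For $j=vh\in\JJ(\A)$ put
\[
\Xi(j)=\varphi(h)\theta_\psi^\Phi(j)=\sum_{\xi}\sum_{B\ne0}\varphi_B(h)\,\omega(j)\Phi(\xi).
\]
By \eqref{eq-weil1} and \eqref{eq-weil3}, left translation by $v(0,y,z)n(b)\in N_8(\A)$ multiplies the $(\xi,B)$ term by
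\begin{equation}\label{eq-char}
\psi\big(\tr T(z+2\xi y^*+\xi b\xi^*)-\tr Bb\big).
\end{equation}
Write $F^8=X_1\oplus X_2\oplus X_3\oplus X_4$ according to the blocks, and put $L=X_3\oplus X_4$. Then $N_8\cong\mathrm{Sym}^2L$, so the characters of $[N_8]$ correspond to symmetric bilinear forms on $L$. The character \eqref{eq-char} is conjugate under $v(\xi,0,0)$ to $\psi(\tr Tz-\tr Bb)$. Hence its form has rank $2+\operatorname{rank}B\ge3$.

The cosets $P_8(F)\delta$ correspond to the Lagrangian subspaces $\Lambda=L\delta$. For $\re s\gg0$ our integral is the sum, over the $\JJ(F)$-orbits of Lagrangians, of the absolutely convergent integrals
\[
\int_{\JJ_\Lambda(F)\bs\JJ(\A)}\Xi(j)f_s(\delta j)\,dj,
\]
where $\JJ_\Lambda$ is the stabilizer of $\Lambda$. Put $D=\Lambda\cap X_4^\perp$. Its image in $X_4^\perp/X_4=X_2\oplus X_3$ is Lagrangian. After moving $\Lambda$ by $G(F)$ we may assume that this image is $X_3$, so that $D\subset L$.

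Suppose that $\Lambda\cap X_4\ne0$. Then $\dim D\ge3$. The group
\[
N_D=\{g\in H:\operatorname{im}(g-1)\subset D\}\cong\mathrm{Sym}^2D
\]
lies in $N_8\cap\delta^{-1}N_8\delta$ and is normalized by $\JJ_\Lambda$. So the contribution of $\Lambda$ contains $\int_{[N_D]}\Xi(nj)\,dn$ as an inner integral. A form on the four-dimensional space $L$ that vanishes on $D\times D$ has rank at most $2$. Therefore every character \eqref{eq-char} is non-trivial on $[N_D]$, and the contribution is zero.

Suppose that $\Lambda\cap X_4=0$. Some $v(x,0,0)$ moves $D$ to $X_3$, and then some $v(0,0,z)$ moves $\Lambda$ to $X_1\oplus X_3=L\gamma$. So these Lagrangians form one orbit, and the stabilizer of $L\gamma$ is $MR$. By \eqref{eq-gamma} and \eqref{eq-char},
\[
\int_{[R]}\Xi(rj)f_s(\gamma rj)\,dr=\sum_{\xi\in\Mat_2(F)}\varphi_{\xi^*T\xi}(h)\,\omega(j)\Phi(\xi)\,f_s^{2T\xi}(\gamma j).
\]
The term $\xi=0$ vanishes by cuspidality, and the terms of rank one vanish by Lemma~\ref{lem-rankone}. It remains to put $j=vh$ and integrate over $v\in U^0(\A)$ and $h\in M(F)N(\A)\bs G(\A)$.

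For fixed $h$, the sum $\sum_\xi|\omega(vh)\Phi(\xi)|$ is bounded in $v$. Also $\int_{U^0(\A)}\int_{[R]}|f_s(\gamma rvh)|\,dr\,dv$ is finite, since it is at most $\int_{[U]}\sum_\delta|f_s(\delta vh)|\,dv$. Thus \eqref{eq-kernel} converges absolutely, and we may integrate over $v$ term by term. By \eqref{eq-gamma}, \eqref{eq-weil2} and \eqref{eq-translate}, an invertible $\xi$ contributes $\varphi_T(m(\xi)h)\KK(m(\xi)h)$.
\end{proof}

\section{The unramified computation}\label{s-unram}

In this section we fix $\nu\notin S$, omit it from the notation, and identify groups with their points over the local field. Put $K=G(\OO)$. For $\tau=\Ind(\chi_1\otimes\chi_2)$, define $s_i$ and $\beta_i$ by
\[
|\cdot|^{s_i}=\chi_i\chi_T|\cdot|^s,\qquad \beta_i=s_i+\kappa+\tfrac52\qquad(i=1,2).
\]
We treat $s_1$ and $s_2$ as independent complex variables.

\subsection{The spherical section}
Let $f^\circ$ be the function on $H$ defined by
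\[
f^\circ\big(n\,\hat u(b)\diag(g_1,g_2)^\wedge k\big)=|\det g_1|^{s_1+7/2}|\det g_2|^{s_2+3/2}\qquad(n\in N_8,\ k\in H(\OO)).
\]
By ($\Delta$2), this is the spherical vector of $\Ind_{P_8}^H(\Delta|\det|^s)$. Let $w=\sm{&I\\I&}\in\GL_4$. For $\re(s_1-s_2)>1$ we have the absolutely convergent Jacquet integral
\begin{equation}\label{eq-jacquet}
f^\circ_\WW(g)=\zeta_2(s_1-s_2+2)\int_{\Mat_2}f^\circ(\hat w\hat u(b)g)\psi(-2\tr Tb)\,db .
\end{equation}
The Iwasawa decomposition and \eqref{eq-zeta2} give Godement's expression
\[
\zeta_2(s_1-s_2+2)f^\circ(\hat g)=|\det g|^{s_1+7/2}\int_{\GL_2}\one\big((0,t)g\big)|\det t|^{s_1-s_2+2}\,dt\qquad(g\in\GL_4).
\]
Insert it in \eqref{eq-jacquet}. Since $(0,t)wu(b)=(t,tb)$, the $b$-integral is the Fourier transform of the characteristic function of a lattice, and we get
\begin{equation}\label{eq-shalika}
f^\circ_\WW(\diag(g_1,g_2)^\wedge)=|\det g_1|^{7/2}|\det g_2|^{3/2}\int_{\GL_2}\one(tg_1)\one(g_2^{-1}Tt^{-1})\,|\det tg_1g_2|^{s_1}|\det t|^{-s_2}\,dt .
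\end{equation}
The integrand has compact support, on which
\begin{equation}\label{eq-range}
|\det g_1|\le|\det t|^{-1}\le|\det g_2| .
\end{equation}
So $f^\circ_\WW(g)$ is entire in $(s_1,s_2)$, and $f^\circ_\WW(1)=1$. The local kernel is
\begin{equation}\label{eq-localkernel}
\KK(h)=\int_{U^0}\omega(vh)\Phi^0(I)\,f^\circ_\WW(\gamma vh)\,dv .
\end{equation}

\subsection{The local identity and two lemmas}
For $\re\beta>4$ define $\Theta_\beta\in L^1(G)$ by $\Theta_\beta(g)=\mathfrak b(\beta)^{-1}\|g\|^{-\beta}$. For a right $K$-invariant $\Theta\in L^1(G)$ put
\[
\Theta^T(h)=\int_N\Theta(nh)\psi_T^{-1}(n)\,dn .
\]
This converges for every $h$, because $NhK$ is open. We write $\Theta*\Theta'(h)=\int_G\Theta(g)\Theta'(g^{-1}h)\,dg$, so that $(\Theta*\Theta')^T=\Theta^T*\Theta'$.

\begin{theorem}\label{thm-unram}
Let $\re s_1>5$ and $\re s_2>2$. Then \eqref{eq-localkernel} converges absolutely, and
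\begin{equation}\label{eq-unram}
\KK=\Theta^T,\qquad\text{where}\quad\Theta=\zeta_2(s_1+s_2+2)^{-1}\,\Theta_{\beta_2}*\Theta_{\beta_1}.
\end{equation}
The function $\Theta$ acts on the spherical vector of $\pi$ by the scalar $L(s+\frac12,\pi\times\tau)/d(s)$.
\end{theorem}

Each of the next two lemmas accounts for one factor of the convolution.

\begin{lemma}\label{lem-fourier}
We have $\Theta_\beta^{\pm T}(m(a))=\one(a)|\det a|^\beta$.
\end{lemma}

\begin{proof}
Multiplying $(1\mid n(b)m(a))$ on the left by $\sm{I&-b\\&a^*}$ gives $\sm{I&-b&a&0\\0&a^*&0&I}$. Hence
\[
\|n(b)m(a)\|=|\det a|^{-1}\left\|\sm{-b&a\\a^*&0}\right\| .
\]
Row and column operations show that the right side is invariant under $b\mapsto b+ac+c^*a^*$ for $c\in\Mat_2(\OO)$. So the integral over $b$ vanishes unless $\psi(2\tr Tac)=1$ for all such $c$, that is, unless $a$ is integral. In that case the right side is $|\det a|^{-1}\|b\|$, and we apply the definition of $\mathfrak b(\beta)$.
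\end{proof}

\begin{lemma}\label{lem-jacobi}
For $\re\alpha>3$ and $g\in G$,
\[
\int_{Z\bs U}\int_Z\|zvg\|^{-\alpha}\,\omega(zvg)\Phi^0\,dz\,dv=\mathfrak b(\alpha)\,\|g\|^{-(\alpha+\kappa-1)}\,\Phi^0 .
\]
The inner integral is a locally constant, compactly supported function of $v\in Z\bs U$.
\end{lemma}

\begin{proof}
The inner integral is $\eta(vg)\,\omega(vg)\Phi^0$, where $\eta(j)=\int_Z\|zj\|^{-\alpha}\psi_T(z)\,dz$. This converges because $\|z\|\le\|zj\|\,\|j\|$. The function $\eta$ is bi-invariant under $\JJ(\OO)$ and transforms under $Z$ by $\psi_T^{-1}$. Replacing $g$ by $kgk'$, with $k,k'\in K$, applies $\omega(k)$ to the left side. So by the Cartan decomposition we may assume that $g=m(a)$ with $a$ integral. Then $\|g\|=|\det a|^{-1}$. Since $z$ and $g$ occupy complementary blocks, $\|zg\|=\|z\|\,\|g\|$, and so $\eta(g)=\mathfrak b(\alpha)\|g\|^{-\alpha}$.

Let $v=v(0,y,0)v(x,0,0)$, and suppose that $\eta(vg)\ne0$. If $r$ and $g^{-1}rg$ both lie in $U(\OO)$, then $\eta(rvr^{-1}g)=\eta(vg)$, and therefore $\psi_T([r,v])=1$. By \eqref{eq-conj} we may take $r=v(c,0,0)$ or $r=v(0,ca^*,0)$ with $c\in\Mat_2(\OO)$. This gives
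\[
\psi(2\tr Tcy^*)=\psi(2\tr Txac^*)=1\qquad\text{for all }c\in\Mat_2(\OO),
\]
so $y$ and $xa$ are integral. For all such $x$ and $y$, the identity $vg=v(0,y,0)\,g\,v(xa,0,0)$ shows that the inner integral is $\eta(g)\,\omega(v(0,y,0)g)\Phi^0$. The range of $x$ has volume $|\det a|^{-2}$. Hence the value of the left side at $\xi$ is
\[
\eta(g)\,|\det a|^{-2}\cdot|\det a|^{1+\kappa}\,\one(\xi a)\int_{\Mat_2(\OO)}\psi(2\tr T\xi y^*)\,dy=\eta(g)\,\|g\|^{1-\kappa}\,\one(\xi).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm-unram}}
In Steps 1--3 we take $s_1,s_2$ real, with $s_2\ge2$ and $s_1\ge s_2+3$. Put $\alpha=s_1+\frac72$.

\smallskip
\emph{Step 1: the kernel as an integral over $U$.}
Put $\mathcal F(g)=f^\circ(\hat w\gamma g)$. The element $\hat w\gamma=\sm{&&-I\\&I_4&\\I&&}$ commutes with $G$ and conjugates the opposite group $\overline U$ to $U$. Therefore
\begin{equation}\label{eq-F}
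\mathcal F\big(\bar v\diag(a,h,(a^*)^{-1})k\big)=|\det a|^{-\alpha}p(h)\qquad(\bar v\in\overline U,\ h\in G,\ k\in H(\OO)),
\end{equation}
where $p$ is the function on $G$ with $p(n\,m(a)k)=|\det a|^{s_2+3/2}$ for $n\in N$ and $k\in K$. The integral $\int_U\mathcal F(vh)\,dv$ is a standard intertwining integral for the exponents $(s_1-\frac12,s_1+\frac12,s_2-\frac12,s_2+\frac12)$. It converges, because these are positive on the coroots of all roots in $U$. Substitute \eqref{eq-jacquet} in \eqref{eq-localkernel} with $b=-y^*$, and use \eqref{eq-gamma} and \eqref{eq-weil1}. We obtain
\begin{equation}\label{eq-overU}
\KK(h)=\zeta_2(s_1-s_2+2)\int_U\mathcal F(vh)\,\omega(vh)\Phi^0(I)\,dv .
\end{equation}
Since $\omega(vh)\Phi^0(I)$ is bounded in $v$, both \eqref{eq-localkernel} and \eqref{eq-overU} converge absolutely.

\smallskip
\emph{Step 2: $\mathcal F$ in terms of the norm.}
For $g'\in H$, append the four columns $\sm{0\\I_4}$ to the first six rows of $g'$. Let $\mathcal N(g')$ be the largest absolute value of a $6\times6$ minor of the resulting matrix. Then $\mathcal N$ is right $H(\OO)$-invariant, and
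\begin{equation}\label{eq-N}
\mathcal N\big(\bar v\diag(a,h,(a^*)^{-1})\big)=|\det a|\,\|h\|,\qquad\qquad \mathcal N(j)=\|j\|\quad(j\in\JJ).
\end{equation}
Indeed, the two matrices in question have the shapes
\[
\begin{pmatrix}a&0&0&0\\ *&h&0&I_4\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}I&A&z&0\\0&h&A'&I_4\end{pmatrix}.
\]
The first gives $|\det a|\,\|h\|$. The second gives $\left\|\sm{A&z\\h&A'}\right\|$, which equals $\|j\|$ because all other entries of $j$ are $0$ or $1$.

Let $\lambda=\int_Gp(g)\|g\|^{-\alpha}dg>0$. It is finite, since $p(g)\le\|g\|^{s_2+3/2}$ and $\alpha-s_2-\frac32>4$. The function $h\mapsto\int_Gp(g)\|g^{-1}h\|^{-\alpha}dg$ is right $K$-invariant and transforms like $p$ under $MN$ on the left, so it equals $\lambda p$. By \eqref{eq-F} and the first formula in \eqref{eq-N}, it follows that $\lambda\mathcal F(g')=\int_Gp(g)\mathcal N(g^{-1}g')^{-\alpha}dg$ for all $g'\in H$. The second formula in \eqref{eq-N} now gives
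\begin{equation}\label{eq-Fnorm}
\mathcal F(j)=\lambda^{-1}\int_Gp(g)\,\|g^{-1}j\|^{-\alpha}\,dg\qquad(j\in\JJ).
\end{equation}

\smallskip
\emph{Step 3: the convolution.}
Insert \eqref{eq-Fnorm} in \eqref{eq-overU}. The integrand in \eqref{eq-Fnorm} is positive, so we may interchange the integrals. Replace $v$ by $gvg^{-1}$ and apply Lemma~\ref{lem-jacobi} to $g^{-1}h$, noting that $\alpha+\kappa-1=\beta_1$. With constants $C'$ and $C$ independent of $h$, we find
\begin{align*}
\KK(h)&=C'\int_Gp(g)\int_U\|vg^{-1}h\|^{-\alpha}\,\big(\omega(g)\,\omega(vg^{-1}h)\Phi^0\big)(I)\,dv\,dg\\
&=C\int_Gp(g)\,\omega(g)\Phi^0(I)\,\Theta_{\beta_1}(g^{-1}h)\,dg .
\end{align*}
At $g=n\,m(a)k$ we have $p(g)\,\omega(g)\Phi^0(I)=\psi_T(n)\one(a)|\det a|^{\beta_2}$. This is $\Theta_{\beta_2}^T(g)$, by Lemma~\ref{lem-fourier}. Hence
\[
\KK=C\,\Theta_{\beta_2}^T*\Theta_{\beta_1}.
\]

We find $C$ by evaluating at $h=1$. The Iwasawa decomposition and Lemma~\ref{lem-fourier} give
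\[
\Theta_{\beta_2}^T*\Theta_{\beta_1}(1)=\int_{\GL_2}\Theta_{\beta_2}^T(m(a))\,\Theta_{\beta_1}^{-T}(m(a))\,|\det a|^{-3}da=\zeta_2(s_1+s_2+2).
\]
On the other hand, only integral $x$ contribute to \eqref{eq-localkernel} at $h=1$, so
\[
\KK(1)=\int_{\Mat_2^0}f^\circ_\WW(\gamma v(0,0,z))\,\psi(\tr Tz)\,dz .
\]
The element $\gamma v(0,0,z)\gamma^{-1}$ is $\sm{I&\\-z&I}\in G$, and its Iwasawa decomposition has $g_1=I$ and $|\det g_2|=\|z\|^{-1}$. By \eqref{eq-range} only integral $z$ contribute, and $\KK(1)=1$. Thus $C=\zeta_2(s_1+s_2+2)^{-1}$, which proves \eqref{eq-unram} for our real parameters.

\smallskip
\emph{Step 4: continuation in $(s_1,s_2)$.}
Let $j\in\JJ$, and let $g_1,g_2$ be the Iwasawa components of $\gamma j$. Then $|\det g_1|^{-1}$ and $|\det g_1g_2|^{-1}$ are the largest absolute values of the maximal minors of the last two rows and of the last four rows of $\gamma j$, respectively. The last four rows have the shape $\sm{I&*\\0&*}$, so $|\det g_2|\le1$. By \eqref{eq-range}, the two numbers raised to the powers $s_1$ and $s_2$ in \eqref{eq-shalika} are then at most $1$.

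It follows that, for $\re s_1>5$ and $\re s_2>2$, the integrand in \eqref{eq-localkernel} is dominated by its absolute value at $(s_1,s_2)=(5,2)$, which is integrable by Step 1. So $\KK(h)$ is holomorphic in this domain. The same is true of $\Theta^T(h)$, since $\re\beta_i>4$ there. The two agree on a non-empty open subset of $\mathbb R^2$, hence everywhere in the domain.

\smallskip
\emph{Step 5: the eigenvalue.}
By \eqref{eq-siegel} and \eqref{eq-hecke}, $\Theta_{\beta_i}$ acts on the spherical vector of $\pi$ by
\[
\frac{L(\beta_i-2,\pi)}{\zeta(\beta_i+\kappa-1)\zeta(2\beta_i-4)}=\frac{L(s+\frac12,\pi\times\chi_i)}{\zeta(s_i+\frac32)\zeta(2s_i+1)} .
\]
The last assertion of the theorem follows, because
\[
d(s)=\zeta(s_1+s_2+2)\,\zeta(s_1+s_2+1)\prod_{i=1,2}\zeta(s_i+\tfrac32)\,\zeta(2s_i+1).
\]
This completes the proof.\qed

\begin{remark}
Our spherical section has $f^\circ_\WW(1)=1$. In \cite[\S4.1]{Yan} its value at $1$ is taken to be a quotient of normalizing factors for $\Sp_{16}$ and $\Sp_8$. Theorem~\ref{thm-unram} shows that the value needed for \eqref{eq-main} is $1$. The statement of \cite[Theorem 1.2]{Yan}, which asserts that a suitable section exists, is not affected.
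\end{remark}

\section{Finite ramified and archimedean non-vanishing}\label{s-ram}

We return to the number field and treat the places in $S$ together. Let $\A_S=\prod_{\nu\in S}F_\nu$. For data unramified outside $S$, put
\begin{equation}\label{eq-ZS}
\ZZ_S(\varphi,\Phi,f_s)=\int\limits_{N(\A_S)\bs G(\A_S)}\varphi_T(h)\KK_S(h)\,dh,\qquad
\KK_S(h)=\int\limits_{U^0(\A_S)}\omega(vh)\Phi_S(I)\,f_{\WW,s}(\gamma vh)\,dv .
\end{equation}
In this section $\gamma$ denotes its image in $H(\A_S)$.

\begin{proposition}\label{prop-ram}
Suppose that $\varphi$ is unramified outside $S$ and that $\varphi_T(h_0)\ne0$ for some $h_0\in G(\A_S)$. For every $s_0\in\C$ there are $\Phi=\prod_\nu\Phi_\nu$ and $f_s$, unramified outside $S$, such that $\ZZ_S(\varphi,\Phi,f_s)$ converges absolutely for all $s$, is entire, and is non-zero at $s_0$.
\end{proposition}

\begin{proof}
Translating $\varphi$, $\Phi$ and $f_s$ simultaneously by $h_0$ does not change $\ZZ_S$. So we may assume that $h_0=1$. Choose a factorizable $\Phi_S$ with $\Phi_S(I)\neq0$.

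By ($\Delta$1) there is a pure tensor $\phi_1\in\Delta$ with $\phi_1^{2T}(1)\ne0$. We may take it spherical outside $S$, by ($\Delta$2) and the fact that $f^\circ_\WW(1)\neq0$. Given $\rho_1\in C_c^\infty(\GL_2(\A_S))$, Fourier inversion provides $\rho\in\mathcal S(\Mat_2(\A_S))$ with $\rho_1(a)=\int\rho(b)\psi(2\tr Tab)\,db$. The smooth vector $\phi=\int\rho(b)\Delta(u(b))\phi_1\,db$ then satisfies
\[
\phi^{2T}(\diag(a,I))=\rho_1(a)\,\phi_1^{2T}(\diag(a,I))\qquad(a\in\GL_2(\A_S)).
\]

Let $V=U^0\overline N=\gamma^{-1}\overline N_8\gamma$, where the bars denote opposite unipotent groups. Given $\rho_2\in C_c^\infty(V(\A_S))$, define a smooth entire section by
\[
f_s(n\hat g\gamma vk)=|\det g|^{s+5/2}\phi(g)\rho_2(v)
\]
for $n\in N_8(\A)$, $g\in\GL_4(\A)$, $v\in V(\A_S)$ and $k\in\prod_{\nu\notin S}H(\OO_\nu)$, and by $f_s=0$ elsewhere. In \eqref{eq-ZS}, integrate $h$ over the open cell $M\overline N$, and move $m(a)$ to the left using \eqref{eq-conj} and \eqref{eq-gamma}. For suitable Haar measures, the result is
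\[
\ZZ_S(\varphi,\Phi,f_s)=\int_{\GL_2(\A_S)}\int_{V(\A_S)}A_s(a,v)\,\rho_1(a)\rho_2(v)\,dv\,da,
\]
where
\[
A_s(a,v)=\varphi_T(m(a)v)\;\omega(v)\Phi_S(a)\;\phi_1^{2T}(\diag(a,I))\;\chi_T(\det a)|\det a|^{s-3/2}.
\]
The integrand is compactly supported, so the integral is entire. The function $A_{s_0}$ is continuous, is independent of $\rho_1$ and $\rho_2$, and is non-zero at $(I,1)$. So the integral is non-zero at $s_0$ if $\rho_1$ and $\rho_2$ are non-negative, non-zero, and supported close enough to the identity.
\end{proof}

The next estimate is needed only to allow arbitrary data at $S$ in Theorem~\ref{thm-main}(i).

\begin{lemma}\label{lem-conv}
For any $\Phi_S$ and $f_s$, and for $\sigma=\re s\gg0$, the function $|\KK_S|$ is integrable on $N(\A_S)\bs G(\A_S)$.
\end{lemma}

\begin{proof}
For matrices over $\A_S$ put $\|A\|=\prod_{\nu\in S}\|A_\nu\|$ and $\mathrm{ht}(g)=\|g\|\,\|g^{-1}\|$. Write $vh=m(a)v(x,0,z)k$, with $k$ in a maximal compact subgroup, and put $Q=\left\|\sm{x&z\\0&-x^*}\right\|\ge\|x\|^2$. In the Iwasawa decomposition $\gamma v(x,0,z)=n\hat gk'$, the last four rows show that $|\det g|\asymp Q^{-1}$, and $\mathrm{ht}(g)$ is bounded polynomially in $Q$. By the moderate growth of $\Delta$, the integrand, including Jacobians, is
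\[
\ll|\omega(k)\Phi_S(a+x)|\;|\det a|^\sigma Q^{-\sigma}\,\big(\mathrm{ht}(a)\,Q\big)^r
\]
with $r$ independent of $\sigma$. Since $\|a\|\ll\|x\|\,\|a+x\|$, rapid decay gives
\[
|\omega(k)\Phi_S(a+x)|\ll\|a+x\|^{-3\sigma/2}\ll\|a\|^{-3\sigma/2}Q^{3\sigma/4}.
\]
As $|\det a|=\|a\|/\|a^{-1}\|$, the integrand is $\ll\mathrm{ht}(a)^{r-\sigma/2}Q^{r-\sigma/4}$. This is integrable for large $\sigma$.
\end{proof}

\section{Proof of the main result}\label{s-proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let the data be unramified outside $S$, and let $\re s\gg0$. By the uniqueness in ($\Delta$2),
\[
f_{\WW,s}(g)=f_{\WW,s}(g_S)\prod_{\nu\notin S}f^\circ_{\WW,\nu}(g_\nu),\qquad\text{and hence}\qquad \KK=\KK_S\prod_{\nu\notin S}\KK_\nu .
\]
Since $\tau_\nu$ is unitary, its parameters satisfy $|\re s_i-\re s|\le\frac12$. So Theorem~\ref{thm-unram} applies at all $\nu\notin S$ at once, and gives $\KK_\nu=\Theta_\nu^T$. By \eqref{eq-zeta2}, \eqref{eq-siegel}, and \eqref{eq-hecke} for the trivial representation, the $L^1$-distance from $\Theta_\nu$ to the characteristic function of $G(\OO_\nu)$ is $O(q_\nu^{-2})$. Therefore $\Theta=\prod_{\nu\notin S}\Theta_\nu$ is integrable on $G(\A^S)$, where $\A^S$ is the ring of adeles outside $S$, and $\KK=\KK_S\cdot\Theta^T$.

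Together with Lemma~\ref{lem-conv}, this shows that $|\KK|$ is integrable on $N(\A)\bs G(\A)$. As $\varphi_T$ is bounded, we may combine the sum and the integral in Theorem~\ref{thm-unfold}. Using $\varphi_T(nh)=\psi_T^{-1}(n)\varphi_T(h)$, we get
\begin{align*}
\ZZ(\varphi,\theta_\psi^\Phi,E(\cdot,f_s))&=\int_{N(\A)\bs G(\A)}\varphi_T(h)\KK(h)\,dh\\
&=\int_{N(\A_S)\bs G(\A_S)}\KK_S(h)\int_{G(\A^S)}\varphi_T(hg)\Theta(g)\,dg\,dh .
\end{align*}
The inner integral is the $T$-th Fourier coefficient of $\pi(\Theta)\varphi$ at $h$. By Theorem~\ref{thm-unram},
\[
\pi(\Theta)\varphi=\frac{L^S(s+\frac12,\pi\times\tau)}{d^S(s)}\,\varphi .
\]
Multiplying by $d^S(s)$ gives \eqref{eq-main} for $\re s\gg0$.

Next we choose $T$. By Li's theorem and \eqref{eq-translate}, there are a diagonal $T_0\in\GL_2(F)$ and $h\in G(\A)$ with $\varphi_T(h)\ne0$. Consider the finitely many primes at which $\varphi$ is not spherical, or $h_\nu\notin G(\OO_\nu)$, or $T_0\notin\GL_2(\OO_\nu)$. Let $c\neq0$ be an integer of $F$ divisible by a high power of each of them. Replace $T$ by $c^2T$ and $h$ by $m(cI)^{-1}h$. By \eqref{eq-translate} we still have $\varphi_T(h)\ne0$, and the new set $S$ contains all primes dividing $c$. So $\varphi$ is unramified outside $S$, the element $h$ is integral outside $S$, and $\varphi_T(h_S)\ne0$. Proposition~\ref{prop-ram} now gives (ii).

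Finally, the left side of \eqref{eq-main} is meromorphic. Applying \eqref{eq-main} to the data in (ii) shows that $L^S(s+\frac12,\pi\times\tau)$ is meromorphic, and this property does not depend on $S$. Hence $\ZZ_S$ continues meromorphically for all data as in (i), and \eqref{eq-main} holds on $\C$.
\end{proof}

\begin{thebibliography}{CFGoK23}

\bibitem[B\"oc86]{Boecherer} S. B\"ocherer, \emph{Ein Rationalit\"atssatz f\"ur formale Heckereihen zur Siegelschen Modulgruppe}, Abh. Math. Sem. Univ. Hamburg \textbf{56} (1986), 35--47.

\bibitem[BFG95]{BFG} D. Bump, M. Furusawa and D. Ginzburg, \emph{Non-unique models in the Rankin--Selberg method}, J. Reine Angew. Math. \textbf{468} (1995), 77--111.

\bibitem[CFGK19]{CFGK} Y. Cai, S. Friedberg, D. Ginzburg and E. Kaplan, \emph{Doubling constructions and tensor product $L$-functions: the linear case}, Invent. Math. \textbf{217} (2019), 985--1068.

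\bibitem[CFGoK23]{CFGoK} Y. Cai, S. Friedberg, D. Gourevitch and E. Kaplan, \emph{The generalized doubling method: $(k,c)$ models}, Proc. Amer. Math. Soc. \textbf{151} (2023), 2831--2845.

\bibitem[Gar84]{Garrett} P. Garrett, \emph{Pullbacks of Eisenstein series; applications}, in: Automorphic forms of several variables (Katata, 1983), Birkh\"auser, 1984.

\bibitem[GRS98]{GRS} D. Ginzburg, S. Rallis and D. Soudry, \emph{$L$-functions for symplectic groups}, Bull. Soc. Math. France \textbf{126} (1998), 181--244.

\bibitem[GS20]{GS} D. Ginzburg and D. Soudry, \emph{Integrals derived from the doubling method}, Int. Math. Res. Not. IMRN (2020); arXiv:1810.08913.

\bibitem[Ike94]{Ikeda} T. Ikeda, \emph{On the theory of Jacobi forms and Fourier--Jacobi coefficients of Eisenstein series}, J. Math. Kyoto Univ. \textbf{34} (1994), 615--636.

\bibitem[Jac84]{Jacquet} H. Jacquet, \emph{On the residual spectrum of $\GL(n)$}, in: Lie group representations II, Lecture Notes in Math. \textbf{1041}, Springer, 1984.

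\bibitem[JY23]{JY} Y. Jin and P. Yan, \emph{$L$-functions for $\Sp(2n)\times\GL(k)$ via non-unique models}, arXiv:2303.02544.

\bibitem[Kit84]{Kitaoka} Y. Kitaoka, \emph{Dirichlet series in the theory of Siegel modular forms}, Nagoya Math. J. \textbf{95} (1984), 73--84.

\bibitem[Lap08]{Lapid} E. Lapid, \emph{A remark on Eisenstein series}, in: Eisenstein series and applications, Progr. Math. \textbf{258}, Birkh\"auser, 2008.

\bibitem[Li92]{Li} J.-S. Li, \emph{Nonexistence of singular cusp forms}, Compositio Math. \textbf{83} (1992), 43--51.

\bibitem[LP26]{LP} C. J. S. Loh and I. Pikaz, \emph{Unramified $(k,c)$-functions: a generating function approach}, arXiv:2612.48162.

\bibitem[Mur89]{Murase} A. Murase, \emph{$L$-functions attached to Jacobi forms of degree $n$. I}, J. Reine Angew. Math. \textbf{401} (1989), 122--156.

\bibitem[MS94]{MS} A. Murase and T. Sugano, \emph{Shintani function and its application to automorphic $L$-functions for classical groups. I}, Math. Ann. \textbf{299} (1994), 17--56.

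\bibitem[PSR87]{PSR87} I. Piatetski-Shapiro and S. Rallis, \emph{$L$-functions for the classical groups}, in: Explicit constructions of automorphic $L$-functions, Lecture Notes in Math. \textbf{1254}, Springer, 1987.

\bibitem[PSR88]{PSR88} I. Piatetski-Shapiro and S. Rallis, \emph{A new way to get Euler products}, J. Reine Angew. Math. \textbf{392} (1988), 110--124.

\bibitem[Shi97]{ShimuraE} G. Shimura, \emph{Euler products and Eisenstein series}, CBMS Regional Conf. Ser. in Math. \textbf{93}, Amer. Math. Soc., 1997.

\bibitem[Shi00]{ShimuraA} G. Shimura, \emph{Arithmeticity in the theory of automorphic forms}, Math. Surveys Monogr. \textbf{82}, Amer. Math. Soc., 2000.

\bibitem[Yan21]{Yan} P. Yan, \emph{$L$-function for $\Sp(4)\times\GL(2)$ via a non-unique model}, arXiv:2110.05693.

\end{thebibliography}

\end{document}
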